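\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\bw}{\bigwedge\nolimits}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the tropical Lefschetz section theorem]{A short proof of the Lefschetz section theorem for tropical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Lefschetz section theorem of Arnal, Renaudineau, and Shaw for the integral tropical homology of non-singular hypersurfaces in tropical toric varieties, compact or not. A relative cycle is pushed off the toric divisors one at a time, and in the range of the theorem what remains is zero. The proof needs no spectral sequence, K\"unneth formula, duality theorem, or computation of local homology. It also applies to singular hypersurfaces with real coefficients. Finally, we show by an example that the hypotheses given for standard homology in the 2019 preprint are insufficient, and we prove the corrected statement.
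\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tropical homology of a polyhedral complex takes its coefficients in the exterior powers of the tangent spaces of the faces. It was introduced by Itenberg, Katzarkov, Mikhalkin, and Zharkov, who proved that it recovers the Hodge numbers of a family of complex projective varieties with a smooth tropical limit \cite{IKMZ}. One therefore expects theorems on the topology of complex varieties to have tropical counterparts.

We work with the cellular groups over $\Z$. For a polyhedral complex $Z$, the Borel--Moore groups $H^{BM}_q(Z;\F^Z_p)$ are computed from all faces of $Z$, and the standard groups $H_q(Z;\F^Z_p)$ from the compact ones. The definitions are recalled in Section \ref{sec:prelim}.

Our purpose is to give an elementary proof of the following theorem of Arnal, Renaudineau, and Shaw \cite[Theorem 1.1]{ARS19}. A hypersurface $X$ subdivides the ambient toric variety $Y$ into faces. Each of these is cut out on the closure of a stratum by a unique face meeting the open stratum, called its \emph{parent}.

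\begin{thm}\label{thm:lef}
Let $Y$ be a non-singular tropical toric variety of dimension $n+1$, and let $X\subset Y$ be a tropical hypersurface which is non-singular and combinatorially ample. Then
$$i_*\colon H^{BM}_q(X;\F^X_p)\to H^{BM}_q(Y;\F^Y_p)$$
is bijective for $p+q<n$ and surjective for $p+q=n$. The same is true of
$$i_*\colon H_q(X;\F^X_p)\to H_q(Y;\F^Y_p)$$
provided that
\begin{equation}\label{eq:P}
\text{every compact face of $Y$ has a compact parent.}\tag{P}
\end{equation}
\end{thm}

Condition \eqref{eq:P} is automatic if $Y$ is compact or equal to $\R^{n+1}$. It also holds if the Newton polytope of $X$ is full dimensional in every stratum of $Y$, see Proposition \ref{prop:full}.

The Borel--Moore statement is exactly that of \cite{ARS19}. The statement for standard homology has to differ. In place of \eqref{eq:P}, the preprint assumes that $(Y,X)$ is a cellular pair and that the Newton polytope of $X$ in the open stratum is full dimensional. \emph{Under these assumptions the conclusion is false}, as we show in Example \ref{ex:counter}. The proof in \cite{ARS19} relies on the compactness of parents, and its mistake is to deduce this from the assumptions just named. So \eqref{eq:P} is not our invention, and to our recollection it is the condition adopted in the journal version \cite{ARS21}. We do not need $(Y,X)$ to be a cellular pair, an assumption which serves to compare cellular with singular homology.

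The same proof gives the variant for singular hypersurfaces \cite[Theorem 1.2]{ARS19}, with the same correction.

\begin{thm}\label{thm:sing}
Let $Y$ be a non-singular tropical toric variety of dimension $n+1$, and let $X\subset Y$ be a combinatorially ample tropical hypersurface containing no stratum of $Y$. Then both conclusions of Theorem \ref{thm:lef} hold for the coefficients $\F_p\otimes\R$, the second one under condition \eqref{eq:P}.
\end{thm}

The first tropical Lefschetz theorems are due to Adiprasito and Bj\"orner, who used Morse theory to study sections of smooth tropical varieties \cite{AB}. The original proof of Theorem \ref{thm:lef} uses two exact sequences of cosheaves, a K\"unneth decomposition of the modules $\F^X_p$, a local vanishing theorem from \cite{JRS}, and a spectral sequence. Brugall\'e, L\'opez de Medrano, and Rau streamlined it in the compact case with $\Z/2\Z$ coefficients, and extended it to non-convex triangulations, by means of the spectral sequences of a bicomplex \cite[Proposition 3.2]{BLR}. Chenal derived a version for compact orbifold toric varieties from a Poincar\'e--Lefschetz theorem for cosheaves \cite[Theorem 2]{Che}. Closest to our argument is \cite[Section 2.6]{Enr}, which passes to reduced cosheaves on the faces of sedentarity $0$ and notes that those of $X$ and $Y$ agree in low dimensions.

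From these works we take the idea of concentrating on sedentarity $0$, and the observation that $\F^X_p$ and $\F^Y_p$ agree there on faces of small dimension (Proposition \ref{prop:interior}; compare \cite[Section 3]{ARS19} and \cite[Lemma 2.3]{BLR}). The substantial part of the theorem is the treatment of the toric boundary, and this is the part we replace. We neither compute local homology groups nor prove that some smaller complexes compute the homology of $X$ and of $Y$. It is enough to move a single relative cycle off the boundary. We do this one divisor at a time, lifting each coefficient by inserting a zero coordinate. The one-line computation \eqref{eq:key} shows that the cycle never returns to a divisor which it has left. In particular, the modules $\F^X_p$ are never determined on boundary faces, and the non-singularity of $X$ plays no role in this step. The whole proof is in Section \ref{sec:lef}.

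\section{Preliminaries}\label{sec:prelim}

This section fixes notation. The definitions are those of \cite{ARS19}.

\subsection{Tropical toric varieties}

Put $N=\Z^{n+1}$ and $\T=[-\infty,+\infty)$. Let $\Sigma$ be a unimodular fan in $\R^{n+1}$. We identify a cone of $\Sigma$ with the set $A$ of its primitive generators, and we call these generators \emph{rays}. Thus every $A\in\Sigma$ is part of a basis of $N$, and its subsets belong to $\Sigma$. We write $A\cup r$ for $A\cup\{r\}$.

The non-singular tropical toric variety $Y$ of $\Sigma$ is the union of the strata $Y_A=\R^{n+1}/\R A$ for $A\in\Sigma$, see \cite[Section 6.2]{MS}. The stratum $Y_A$ carries the lattice $N_A=N/\Z A$, and its points are said to have \emph{sedentarity} $|A|$. If coordinates are chosen so that $A=\{-e_1,\dots,-e_k\}$, then the strata $Y_B$ with $B\subset A$ form an open chart $\T^k\times\R^{n+1-k}$, in which $Y_A$ is given by $x_1=\dots=x_k=-\infty$.

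\subsection{Tropical hypersurfaces}

A tropical polynomial is a finite maximum $f(x)=\max_v(a_v+\langle v,x\rangle)$ with integral exponents $v$. It subdivides $\R^{n+1}$ into polyhedra according to the set of terms attaining the maximum. This subdivision is dual to a subdivision of the Newton polytope of $f$ \cite[Section 3.1]{MS}. The duality reverses inclusions, and dual cells have tangent spaces which are the annihilators of each other.

The \emph{tropical hypersurface} $X\subset Y$ of $f$ is the closure of the union of the polyhedra of dimension at most $n$. It is \emph{non-singular} if each $X\cap Y_A$ is a possibly empty tropical hypersurface of $Y_A$ dual to a primitive triangulation. Primitive means that the edge vectors at a vertex of any simplex are part of a lattice basis. In particular, a non-singular hypersurface contains no stratum of $Y$.

The \emph{faces of sedentarity $0$} of $Y$ are the closures of the polyhedra defined by $f$. The letters $\gamma$ and $\delta$ always denote such faces. The \emph{faces} of $Y$ are the closures $\gamma_A$ of the non-empty sets $\gamma\cap Y_A$. We let $T_\Z(\gamma_A)\subset N_A$ be the lattice of integral vectors tangent to $\gamma\cap Y_A$, and we put
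$$I(\gamma)=\{\text{rays of $\Sigma$ lying in the recession cone of }\gamma\cap\R^{n+1}\}.$$

\begin{definition}
The hypersurface $X$ is \emph{combinatorially ample} if, whenever $\dim\delta=n+1$, the poset of faces $\delta_A$ is isomorphic to the poset of closed strata of some $\T^a\times\R^b$.
\end{definition}

The following description of the faces is standard. We include a proof for completeness.

\begin{lemma}\label{lem:faces}
Suppose that $X$ contains no stratum of $Y$.
\begin{enumerate}
\item A face $\gamma$ meets $Y_A$ if and only if $A\subset I(\gamma)$, and then $\gamma\cap Y_A$ is the projection of $\gamma\cap\R^{n+1}$. Hence $\dim\gamma_A=\dim\gamma-|A|$ and $T_\Z(\gamma_A)=T_\Z(\gamma)/\Z A$.
\item The non-empty sets $\gamma\cap Y_A$ are the polyhedra defined by a tropical polynomial $f_A$ on $Y_A$, whose hypersurface is $X\cap Y_A$.
\item We have $\gamma_A\subset\delta_B$ if and only if $\gamma\subset\delta$ and $B\subset A$. In particular, $\gamma_A$ determines its parent $\gamma$, and $\gamma_A\subset X$ if and only if $\gamma\subset X$.
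\item If $X$ is combinatorially ample, then $I(\gamma)\in\Sigma$ for every $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the chart of $A$. A point of $Y_A\setminus X$ has a neighborhood disjoint from $X$, and this neighborhood contains a translate of the cone spanned by $A$. A single term of $f$ is maximal on this connected set. After subtracting that term from $f$, we have $f\geq0$, and no term has a negative coefficient in $x_1,\dots,x_k$. So each term extends continuously to the chart, and is either independent of $x_1,\dots,x_k$ or equal to $-\infty$ on $Y_A$. Let $f_A$ be the maximum of the terms of the first kind.

Let $S$ be the set of terms which are maximal on the relative interior of $\gamma$. If $\gamma$ meets $Y_A$, then by continuity $S$ consists of terms of $f_A$. Decreasing $x_1,\dots,x_k$ leaves these terms constant and increases no other term, so $A\subset I(\gamma)$. Conversely, if $A\subset I(\gamma)$, then $\gamma$ contains the projection of $\gamma\cap\R^{n+1}$ to $Y_A$. This projection is closed in $Y_A$, so it is all of $\gamma\cap Y_A$. This proves (1).

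In this situation, a relative interior point of $\gamma$ projects to a point whose set of maximal terms is again $S$. Also, every point of $Y_A$ has a lift to $\R^{n+1}$ with the same maximal terms, obtained by taking $x_1,\dots,x_k$ very negative. Thus $\gamma\mapsto\gamma\cap Y_A$ is an isomorphism from the poset of faces with $A\subset I(\gamma)$ to the poset of polyhedra defined by $f_A$, and it preserves the sets $S$. This proves (2).

If $\gamma_A\subset\delta_B$, then $Y_A$ meets the closure of $Y_B$, so $B\subset A$. Moreover $\gamma\cap Y_A\subset\delta\cap Y_A$, so $\gamma\subset\delta$ by the above isomorphism. Conversely, these two conditions give $\gamma_A\subset\gamma_B\subset\delta_B$ by (1). This proves (3).

For (4), choose $\delta\supset\gamma$ of dimension $n+1$. By ampleness, there is a largest cone among those contained in $I(\delta)$. It contains every ray of $I(\delta)$, so $I(\delta)\in\Sigma$. Finally $I(\gamma)\subset I(\delta)$.
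\end{proof}

\subsection{Tropical homology}

A \emph{cosheaf} $\G$ on $Y$ consists of an abelian group $\G(\sigma)$ for each face $\sigma$, with compatible maps $\G(\sigma)\to\G(\tau)$ for $\tau\subset\sigma$. Orient the faces and put
$$C^{BM}_q(Y;\G)=\bigoplus_{\dim\sigma=q}\G(\sigma).$$
We write $c(\sigma)$ for the coefficient of a chain $c$ on $\sigma$. The boundary operator $\partial$ is the sum of the cosheaf maps to the faces of codimension one, multiplied by the incidence signs. The compact faces span a subcomplex $C_\bullet(Y;\G)$. The homology groups of the two complexes are $H^{BM}_q(Y;\G)$ and $H_q(Y;\G)$.

The \emph{multi-tangent cosheaf} $\F^Z_p$ of a complex $Z$ assigns to a face the sum of the groups $\bw^pT_\Z(\sigma)$, over the faces $\sigma$ of $Z$ which contain it and have the same sedentarity. By Lemma \ref{lem:faces}, this reads
\begin{equation}\label{eq:Fp}
\F^Y_p(\gamma_A)=\bw^pN_A
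\qquad\text{and}\qquad
\F^X_p(\gamma_A)=\sum_{\gamma\subset\delta\subset X}\bw^pT_\Z(\delta_A).
\end{equation}
The cosheaf maps are induced by the projections $N_B\to N_A$. The sum in \eqref{eq:Fp} is zero on faces not contained in $X$. Thus $\F^X_p$ is a subcosheaf of $\F^Y_p$ whose chains are the tropical chains of $X$, and this inclusion induces the maps $i_*$.

\section{The Lefschetz section theorem}\label{sec:lef}

In this section $X$ is combinatorially ample and contains no stratum of $Y$. We use one exact sequence of cosheaves,
\begin{equation}\label{eq:seq}
0\to\F^X_p\to\F^Y_p\to\RR_p\to0,
\end{equation}
which defines the relative cosheaf $\RR_p$. The theorem results from two propositions.

\begin{prop}\label{prop:interior}
If $X$ is non-singular, then $\RR_p(\gamma)=0$ for every face $\gamma$ of sedentarity $0$ with $p+\dim\gamma\leq n$.
\end{prop}

\begin{prop}\label{prop:move}
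For all $p$ and $q$, every cycle in $C^{BM}_q(Y;\RR_p)$ is homologous to a cycle whose coefficients vanish on all faces of positive sedentarity. Under condition \eqref{eq:P}, the same holds in $C_q(Y;\RR_p)$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:interior}]
Let $v_0,\dots,v_k$ be the vertices of the simplex dual to $\gamma$, so that $k=n+1-\dim\gamma>p$. Extend $v_1-v_0,\dots,v_k-v_0$ to a lattice basis, and let $e_1,\dots,e_{n+1}$ be the dual basis of $N$. For $1\leq i\leq k$, the face of $X$ dual to the edge $v_0v_i$ contains $\gamma$, and its tangent lattice is spanned by the $e_j$ with $j\neq i$. A product $e_{j_1}\wedge\dots\wedge e_{j_p}$ omits one of $e_1,\dots,e_k$, so it lies in $\F^X_p(\gamma)$. These products span $\F^Y_p(\gamma)$.
\end{proof}

To move a cycle we must lift its coefficients. For $A\subset I(\gamma)$ and $t\in I(\gamma)\setminus A$, denote the cosheaf map $\RR_p(\gamma_A)\to\RR_p(\gamma_{A\cup t})$ by $\pi_t$. All these faces exist by Lemma \ref{lem:faces}(4).

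\begin{lemma}\label{lem:lift}
Let $r\in I(\gamma)$. There are homomorphisms
$$s\colon\RR_p(\gamma_{A\cup r})\to\RR_p(\gamma_A),\qquad A\subset I(\gamma)\setminus r,$$
such that $\pi_rs=\id$, and $\pi_ts=s\pi_t$ for all $t\in I(\gamma)\setminus(A\cup r)$.
\end{lemma}

\begin{proof}
Extend $I(\gamma)$ to a basis of $N$. In this basis, each projection $N_A\to N_{A\cup t}$ forgets the $t$-coordinate. Let $s\colon N_{A\cup r}\to N_A$ insert $0$ as the $r$-coordinate. Both identities hold for these maps, hence for their exterior powers. If $\delta\supset\gamma$, then $T_\Z(\delta_A)$ contains $r$, so it is the full preimage of $T_\Z(\delta_{A\cup r})$. Therefore $s$ maps $T_\Z(\delta_{A\cup r})$ into $T_\Z(\delta_A)$. By \eqref{eq:Fp}, the map $\bw^ps$ respects $\F^X_p$, and so descends to $\RR_p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:move}]
Say that a chain \emph{avoids} a ray $t$ if its coefficient on $\gamma_B$ is zero whenever $t\in B$. For $t\notin A$, Lemma \ref{lem:faces}(3) shows that $\gamma_A$ is the only face $\delta_B$ with $t\notin B$ which contains $\gamma_{A\cup t}$ in codimension one. Hence
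\begin{equation}\label{eq:collar}
(\partial b)(\gamma_{A\cup t})=\pm\pi_t\,b(\gamma_A)\qquad\text{for every chain $b$ avoiding $t$.}
\end{equation}

Let $c$ be a cycle and let $r$ be a ray. Define a chain $b$ by
$$b(\gamma_A)=\pm s\,c(\gamma_{A\cup r})\qquad\text{if } r\in I(\gamma)\setminus A,$$
using the incidence sign of $\gamma_A$ and $\gamma_{A\cup r}$, and by $b(\gamma_A)=0$ otherwise. The chain $b$ avoids $r$. By \eqref{eq:collar} and the identity $\pi_rs=\id$, the cycle $c-\partial b$ avoids $r$.

Suppose that $c$ avoids another ray $t$. We claim that $\partial b$ also avoids $t$. The chain $b$ does, so by \eqref{eq:collar} it suffices to check that $\pi_t\,b(\gamma_A)=0$ when $r,t\in I(\gamma)\setminus A$. Applying \eqref{eq:collar} to $c$, we find
\begin{equation}\label{eq:key}
\pi_ts\,c(\gamma_{A\cup r})=s\pi_t\,c(\gamma_{A\cup r})=\pm s\,(\partial c)(\gamma_{A\cup r\cup t})=0,
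\end{equation}
which proves the claim. So $c-\partial b$ avoids $r$ and every ray avoided by $c$. Repeating this for each ray of $\Sigma$ gives the required cycle.

Finally, assume \eqref{eq:P} and let $c\in C_q(Y;\RR_p)$. If $b(\gamma_A)\neq0$, then $\gamma_{A\cup r}$ is compact, hence so are $\gamma$ and $\gamma_A$. Thus every step takes place in $C_\bullet(Y;\RR_p)$.
\end{proof}

\begin{example}
Let $X$ be the line defined by $\max(0,x,y)$ in the tropical projective plane, whose rays are $r=(-1,0)$, $t=(0,-1)$, and $t'=(1,1)$. Let $c$ be the divisor $x=-\infty$, with the class of $(0,1)$ as coefficient. The parents of its two edges have $I=\{r,t\}$ and $I=\{r,t'\}$, and the coefficient lifts to $(0,1)=-t$ and to $(1,1)=t'$, respectively. These lifts project to zero on the divisors of $t$ and $t'$, so $c-\partial b$ has no coefficient on the boundary. Using the lift $(0,1)$ on both parents would have created a coefficient on the divisor of $t'$.
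\end{example}

\begin{proof}[Proof of Theorem \ref{thm:lef}]
Let $p+q\leq n$. By Proposition \ref{prop:move}, a class in $H^{BM}_q(Y;\RR_p)$ is represented by a cycle with coefficients only on faces of sedentarity $0$. By Proposition \ref{prop:interior}, this cycle is zero. Hence $H^{BM}_q(Y;\RR_p)=0$ for $p+q\leq n$, and the first statement follows from the exact sequence
$$H^{BM}_{q+1}(Y;\RR_p)\to H^{BM}_q(X;\F^X_p)\to H^{BM}_q(Y;\F^Y_p)\to H^{BM}_q(Y;\RR_p)$$
given by \eqref{eq:seq}. Under condition \eqref{eq:P}, the same argument applies to standard homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
The maps of Lemma \ref{lem:lift} can be tensored with $\R$, so the proof of Proposition \ref{prop:move} applies to $\RR_p\otimes\R$. In the proof of Proposition \ref{prop:interior}, the cell dual to $\gamma$ is now an arbitrary polytope of dimension $k$. Choose $k$ linearly independent edges $v_0v_1,\dots,v_0v_k$ at one of its vertices, and use real bases in place of lattice bases. This gives $\RR_p(\gamma)\otimes\R=0$ for $p+\dim\gamma\leq n$. We conclude as before from the sequence \eqref{eq:seq} tensored with $\R$.
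\end{proof}

\begin{remark}
In the setting of Theorem \ref{thm:lef}, let $X^l$ be the union of the faces of sedentarity $0$ and codimension at least $l$, as in \cite{BLR,Enr}. The proofs of Lemma \ref{lem:lift} and Proposition \ref{prop:move} apply to $X^l$ unchanged. If $p+\dim\gamma\leq n+1-l$, then a product $e_{j_1}\wedge\dots\wedge e_{j_p}$ omits $l$ of the vectors $e_1,\dots,e_k$. It is therefore tangent to the face of $X^l$ dual to the simplex spanned by $v_0$ and the corresponding vertices $v_i$. So Theorem \ref{thm:lef} holds for $X^l$, with $n+1-l$ in place of $n$ in the bounds.
\end{remark}

\section{The hypothesis for standard homology}\label{sec:standard}

This section is not used in the proofs above. It compares \eqref{eq:P} with the assumptions made in \cite{ARS19}. We first show that full-dimensionality of the Newton polytope does suffice when it is required in every stratum.

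\begin{prop}\label{prop:full}
Let $X$ be combinatorially ample and contain no stratum of $Y$. If the Newton polytope of $X\cap Y_A$ has dimension $\dim Y_A$ for all $A\in\Sigma$, then \eqref{eq:P} holds.
\end{prop}

\begin{proof}
The direction of a line contained in $\gamma\cap Y_A$ is annihilated by all differences of exponents of $f_A$. So by assumption there is no such line.

Suppose that some $\gamma_A$ is compact. Put $I=I(\gamma)$, and let $C$ be the recession cone of $\gamma\cap\R^{n+1}$. The face $\gamma_I\subset\gamma_A$ is compact and lies in the single stratum $Y_I$. It is therefore a bounded polyhedron, so $C\subset\R I$. If a vector of $C$ had a negative coordinate along some $r\in I$, then $\gamma\cap Y_{I\setminus r}$ would recede in both directions $\pm r$, and would contain a line. Hence $C$ is the cone spanned by $I$. So $\gamma\cap\R^{n+1}$ is the sum of this cone and a polytope, and it has compact closure in the chart of $I$.
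\end{proof}

In \cite{ARS19}, the pair $(Y,X)$ is called \emph{cellular} if the closure of each face in the one-point compactification of $Y$ is a closed ball, whose interior is the relative interior of the face.

\begin{example}\label{ex:counter}
Let $Y=\T^3\times\R$, with coordinates $(x,y,z,w)$, and let $X$ be defined by
$$f=\max(0,\ w,\ z,\ x+z,\ y+z).$$
Here $n=3$. We check that all the assumptions of \cite[Theorem 1.1]{ARS19} hold, and that nevertheless
$$i_*\colon H_0(X;\F^X_2)\to H_0(Y;\F^Y_2)$$
is not injective.

\emph{The assumptions.} The Newton polytope is a primitive simplex of dimension $4$. In each stratum, $X$ is defined by the terms of $f$ which remain finite, and these span a face of this simplex of positive dimension. So $X$ is non-singular and meets every stratum. Since $\Sigma$ consists of the faces of one cone, the faces $\delta_A$ are indexed by all subsets of $I(\delta)$. So $X$ is combinatorially ample.

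To see that the pair is cellular, put $g=\max(0,x,y)$ and $u=z+g$. The map $(x,y,z,w)\mapsto(x,y,u,w)$ is a homeomorphism of $Y$ preserving the strata, and $f=\max(0,w,u)$. A term involving $z$ is maximal exactly when $u=f$ and the corresponding term of $g$ is maximal. So each face of $Y$ becomes a product $\alpha\times\beta$, where $\beta$ is a face of $\T\times\R$ subdivided by $\max(0,w,u)$. The factor $\alpha$ is a face of $\T^2$ subdivided by $g$ if $u=f$ on $\beta$, and is a closed stratum of $\T^2$ otherwise. Each of these planar factors is homeomorphic to a product of copies of $[0,1]$ and $[0,1)$, compatibly with relative interiors. Thus every face of $Y$ is a closed ball or a closed half-space, and the point at infinity completes a half-space to a ball.

\emph{The failure of injectivity.} Let $c$ be the $0$-chain with coefficient $e_z\wedge e_w$ at the origin. It is a chain of $X$ by Proposition \ref{prop:interior}. The vertices
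$$(0,0,0,0),\quad(-\infty,0,0,0),\quad(-\infty,-\infty,0,0),\quad(-\infty,-\infty,-\infty,0)$$
are joined by a path of three compact edges. In $Y$ we may give each of these edges the coefficient $e_z\wedge e_w$, which projects to zero at the last vertex. So $c$ is a boundary in $Y$.

Now define $\varphi\colon C_0(X;\F^X_2)\to\Z$ by summing the values of the form $dz\wedge dw$ on the coefficients at all vertices with $z>-\infty$. This form is defined on all strata with $z>-\infty$, and is compatible with the projections between them. So $\varphi$ vanishes on the boundary of any chain carried by a compact edge disjoint from $\{z=-\infty\}$. A face of $X$ which meets $\{z=-\infty\}$ lies in $\{w=0\}$, since only the terms $0$ and $w$ are finite there. So if an edge $\sigma$ of $X$ meets $\{z=-\infty\}$, then every element of $\F^X_2(\sigma)$ is tangent to $\{w=0\}$, and $\varphi$ again vanishes on its boundary. As $\varphi(c)=1$, the chain $c$ is not a boundary in $X$.

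Condition \eqref{eq:P} fails at the last vertex of the path. Its parent is the face $\{w=0,\ u\leq0\}$, which is not compact.
\end{example}

\begin{thebibliography}{IKMZ19}

\bibitem[AB14]{AB}
K.~Adiprasito and A.~Bj\"orner,
\emph{Filtered geometric lattices and Lefschetz section theorems over the tropical semiring},
arXiv:1401.7301.

\bibitem[ARS19]{ARS19}
C.~Arnal, A.~Renaudineau, and K.~Shaw,
\emph{Lefschetz section theorems for tropical hypersurfaces},
arXiv:1907.06420, version of July 2019.

\bibitem[ARS21]{ARS21}
C.~Arnal, A.~Renaudineau, and K.~Shaw,
\emph{Lefschetz section theorems for tropical hypersurfaces},
Ann. H. Lebesgue \textbf{4} (2021), 1347--1387.

\bibitem[BLR22]{BLR}
E.~Brugall\'e, L.~L\'opez de Medrano, and J.~Rau,
\emph{Combinatorial patchworking: back from tropical geometry},
arXiv:2209.14043.

\bibitem[Che25]{Che}
J.~Chenal,
\emph{A Poincar\'e--Lefschetz theorem for cellular cosheaves and an application to the tropical homology of orbifold toric varieties},
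Ann. H. Lebesgue \textbf{8} (2025), 277--327.

\bibitem[IKMZ19]{IKMZ}
I.~Itenberg, L.~Katzarkov, G.~Mikhalkin, and I.~Zharkov,
\emph{Tropical homology},
Math. Ann. \textbf{374} (2019), 963--1006.

\bibitem[JRS18]{JRS}
P.~Jell, J.~Rau, and K.~Shaw,
\emph{Lefschetz $(1,1)$-theorem in tropical geometry},
\'Epijournal G\'eom. Alg\'ebrique \textbf{2} (2018), Article 11.

\bibitem[MS15]{MS}
D.~Maclagan and B.~Sturmfels,
\emph{Introduction to tropical geometry},
Graduate Studies in Mathematics 161, American Mathematical Society, 2015.

\bibitem[MZ13]{MZ}
G.~Mikhalkin and I.~Zharkov,
\emph{Tropical eigenwave and intermediate Jacobians},
arXiv:1302.0252. Lemma 6.8 there is an earlier moving lemma, for singular tropical cycles.

\bibitem[TES26]{Enr}
\emph{Tropical Enriques surfaces and Enriques T-surfaces},
arXiv:2612.13900, December 2026.

\end{thebibliography}

\end{document}
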